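\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newcommand{\pd}{\partial}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\fik}{\mathbb{K}}
\newcommand{\fd}{\mathbb{F}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\bl}{\mathfrak{L}}
\newcommand{\mN}{\mathfrak{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rad}{\mathsf{r}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Eu}{E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Finite generation and convergence for zero-curvature representations]
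{Finite generation and convergence in the classification of
zero-curvature representations of scalar evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igonin and Manno classified the zero-curvature representations (ZCRs) of a
scalar evolution equation $\CE$ near a point $a$ by means of Lie algebras
$\fd^p(\CE,a)$. These algebras are given by infinitely many generators, and a
representation yields a ZCR only when it is regular, that is, when certain
power series converge.

For analytic equations of any order $d\ge2$, we determine when both limitations
disappear at generic points. The only exceptions are the equations mapped to a
linear one by a substitution of Cole--Hopf type. For every other equation,
outside the zero set of one analytic function, all the algebras $\fd^p(\CE,a)$
are finitely generated and all their finite-dimensional representations are
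regular. Gauge classes of ZCRs are then orbits in a finite-dimensional affine
algebraic set, and smooth ZCRs are gauge equivalent to analytic ones.

For each exceptional equation, finite generation and convergence both fail, and
every ZCR reduces to a solvable Lie algebra.
\end{abstract}

\keywords{Scalar evolution equations, zero-curvature representations,
finitely generated Lie algebras, convergence, Cole--Hopf substitution}
\subjclass[2020]{37K30, 37K35}
\maketitle

\section{Introduction}

This paper concerns the local classification of zero-curvature representations
of an equation
\begin{equation}\label{eq}
u_t=F(x,t,u_0,u_1,\dots,u_d),\qquad u_k=\frac{\pd^ku}{\pd x^k},\qquad d\ge2.
\end{equation}
Let $\fik$ be $\mathbb{R}$ or $\mathbb{C}$. We write $\pd_j=\pd/\pd u_j$ and
$F_j=\pd_jF$. Throughout, $F$ is analytic on a connected open set
$\mathbb{U}\subset\fik^{d+3}$ on which $F_d$ has no zeros. The infinite
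prolongation $\CE$ has coordinates $x,t,u_0,u_1,\dots$, with
$(x,t,u_0,\dots,u_d)\in\mathbb{U}$. Each function or power series on $\CE$
depends on finitely many coordinates. The total derivatives and the Euler
operator are
\[
D_x=\frac{\pd}{\pd x}+\sum_ju_{j+1}\pd_j,\qquad
D_t=\frac{\pd}{\pd t}+\sum_jD_x^j(F)\pd_j,\qquad
\Eu=\sum_j(-D_x)^j\pd_j.
\]

Let $\mg\subset\gl_N$ be a Lie algebra with connected matrix group
$\mathcal{G}$. A \emph{zero-curvature representation} (ZCR) is a pair of
$\mg$-valued functions with
\begin{equation}\label{zcr}
D_x(B)-D_t(A)+[A,B]=0.
\end{equation}
They are analytic unless stated otherwise. The ZCR has \emph{order} $\le p$ if
$\pd_jA=0$ for $j>p$. A $\mathcal{G}$-valued function $G$ acts by the
\emph{gauge transformation}
\[
A^G=GAG^{-1}-D_x(G)G^{-1},\qquad B^G=GBG^{-1}-D_t(G)G^{-1}.
\]
Fix a point $a=(x_a,t_a,a_0,a_1,\dots)\in\CE$. A \emph{formal ZCR} is a solution
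of~\eqref{zcr} in formal power series at $a$, with coefficients in an arbitrary
Lie algebra. A ZCR, formal or not, is \emph{$a$-normal} if
\begin{equation}\label{normal}
\pd_sA\big|_{u_k=a_k,\,k\ge s}=0\ \ (s\ge1),\quad
A\big|_{u_k=a_k,\,k\ge0}=0,\quad
B\big|_{x=x_a,\,u_k=a_k,\,k\ge0}=0.
\end{equation}

Igonin and Manno~\cite{IM} introduced the Lie algebra $\fd^p(\CE,a)$ whose
generators are the coefficients of two series $A(x,t,u_0,\dots,u_p)$,
$B(x,t,u_0,\dots,u_{p+d-1})$ and whose relations are \eqref{zcr},
\eqref{normal}. This extends the construction of Wahlquist and
Estabrook~\cite{WE}. Homomorphisms $\fd^p(\CE,a)\to\mg$ are thus the $a$-normal
formal ZCRs of order $\le p$. A homomorphism is \emph{regular} if its series
converge. The following is proved in \cite[Theorems 1, 3, 4]{IM}.
\begin{itemize}
\item Near $a$, any ZCR is made $a$-normal by an analytic gauge transformation
with $G(a)=\mathrm{Id}$, and its order does not increase.
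\item Gauge classes of germs at $a$ of $\mg$-valued ZCRs of order $\le p$
correspond bijectively to $\mathcal{G}$-conjugacy classes of \emph{regular}
homomorphisms $\fd^p(\CE,a)\to\mg$.
\item The infinitely many coefficients of $A|_{t=t_a}$ generate $\fd^p(\CE,a)$.
\end{itemize}
So the classification still involves infinitely many unknowns and a convergence
condition. We find exactly for which equations it reduces, at generic points, to
a finite algebraic problem.

For a function $z$ with $D_xz\ne0$, the total derivatives in the independent
variables $z,t$ are the commuting fields $D_z=(D_xz)^{-1}D_x$ and
$D_\tau=D_t-D_t(z)D_z$. We call \eqref{eq} an equation \emph{of Cole--Hopf type}
if on some nonempty open set $\CW\subset\CE$ there are analytic functions
$\rho,\sigma,z,f$ with the following three properties. First,
$D_t\rho=D_x\sigma$ and $D_xz\neq0$. Second, for a potential $w$ with
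$D_xw=\rho$, $D_tw=\sigma$, one has a linear equation
\begin{equation}\label{lin}
D_\tau(v)=\sum_{i=0}^d l_i(z,t)\,D_z^i(v),\qquad v=e^wf.
\end{equation}
(After division by $e^w$ this is an identity on $\CW$.) Third, the substitution
is nondegenerate:
\begin{equation}\label{nondeg}
\text{either}\quad f\Eu(\rho)\ne0\ \text{on }\CW,\qquad\text{or}\quad
\rho=\sigma=0,\ \ \dd f\wedge\dd z\wedge\dd t\ne0\ \text{on }\CW.
\end{equation}

\begin{example}
Linear equations are of Cole--Hopf type. So are the Burgers equation
$u_t=u_2+2u_0u_1$, with $(\rho,z,f)=(u_0,x,1)$, and the Ibragimov--Shabat
equation $u_t=u_3+3u_0^2u_2+9u_0u_1^2+3u_0^4u_1$, with
$(\rho,z,f)=(u_0^2,x,u_0)$.
\end{example}

The main result, Theorem~\ref{main}, is the following alternative.
\begin{itemize}
\item If \eqref{eq} is not of Cole--Hopf type, there is an analytic function
$\Delta\not\equiv0$ on $\CE$ such that, whenever $\Delta(a)\ne0$, every algebra
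$\fd^p(\CE,a)$ is finitely generated and all its homomorphisms to
finite-dimensional Lie algebras are regular. The function $\Delta$ depends
neither on $p$ nor on the target algebra.
\item If \eqref{eq} is of Cole--Hopf type, both statements fail at every point of
a dense open set, for all sufficiently large $p$.
\end{itemize}
The first case includes all equations having a ZCR that does not reduce to a
solvable Lie algebra. Example~\ref{kov} shows that the condition
$\Delta(a)\ne0$ cannot be omitted.

Sections~\ref{salg} and~\ref{sgen} replace ZCRs by Lie algebras with a connection
and show that these are very small as modules over differential operators.
Section~\ref{sinf}, the central part of the proof, describes those which are not
finitely generated. Section~\ref{sch} extracts the linearizing substitution from
this description.

The closest earlier results treat particular equations or classes.
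Igonin~\cite{I} computed related algebras for the KdV and Krichever--Novikov
equations and for $u_t=u_3$. The papers \cite{IM,IM2,IM3} describe
$\fd^p(\CE,a)$, up to central extensions, for several equations of orders $3$
and $5$, and \cite{IM2} proves that the kernel of $\fd^p\to\fd^{p-1}$ is central
for large $p$ for a class of equations of orders $3,5,7$. We know of no earlier
general theorem on finite generation or on regularity. Linearization by means of
infinite families of conservation laws is studied in~\cite{ABW}, and quotients of
evolution equations by symmetry groups in~\cite{SS}. The sources of the
techniques we use are indicated where they appear.

\section{ZCRs, connections, and $\CE$-algebras}\label{salg}

Let $\CO$ be the ring of polynomials in $u_{d+1},u_{d+2},\dots$ with coefficients
analytic on $\mathbb{U}$. It is a domain; let $\CM$ be its field of fractions.
Below $\CA$ denotes $\CO$, $\CM$, or $\CO[\Delta^{-1}]$ with $0\ne\Delta\in\CO$.
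Differential forms are finite sums. The forms $\dd x$, $\dd t$,
$\omega_j=\dd u_j-u_{j+1}\dd x-D_x^j(F)\dd t$ are dual to $D_x,D_t,\pd_j$, and
\begin{equation}\label{comm}
[\pd_j,D_x]=\pd_{j-1}\quad(\pd_{-1}=0),\qquad
[\pd_j,D_t]=\sum_{i\ge0}\pd_j(D_x^iF)\,\pd_i .
\end{equation}

An \emph{$\CE$-algebra} over $\CA$ is a Lie algebra $L$ over $\CA$, together with
a connection $\nabla$, taking elements of $L$ to $L$-valued $1$-forms and acting
by derivations of the bracket, and an $L$-valued $2$-form $R$, such that
\begin{equation}\label{ax}
\nabla^2=\ad R,\quad \nabla R=0,\quad R(D_x,D_t)=0,\quad
R(\pd_j,D_x)=0\ \ (j\ge1).
\end{equation}
We also require that no proper $\nabla$-stable subalgebra contain all
coefficients of $R$. Set
\[
X=\nabla_{D_x},\qquad T=\nabla_{D_t},\qquad C=R(\pd_0,D_x).
\]
Localizations of $\CE$-algebras, and quotients by $\nabla$-stable ideals, are
$\CE$-algebras. The words \emph{finitely generated} always refer to $L$ as a Lie
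algebra over $\CA$, without the use of $\nabla$.

Let $A,B$ be a formal ZCR with coefficients in a Lie algebra $\bl$. On power
series with coefficients in $\bl$ put $X=D_x+\ad A$ and
\begin{gather*}
\alpha=A\,\dd x+B\,\dd t+\sum_{j\ge0}\Gamma_j\omega_j,\qquad
\Gamma_j=\sum_{k\ge0}(-X)^k\pd_{j+k+1}A,\\
\nabla=\dd+\ad\alpha,\qquad R=\dd\alpha+\tfrac12[\alpha,\alpha].
\end{gather*}
For $j\ge1$ we have $R(\pd_j,D_x)=\pd_jA-X\Gamma_j-\Gamma_{j-1}=0$, so \eqref{ax}
holds. The smallest $\nabla$-stable $\CO$-subalgebra $L$ containing the
coefficients of $R$ is the \emph{$\CE$-algebra of the ZCR}. The constant terms of
its elements form a subalgebra $L(a)\subset\bl$. The same construction applies to
germs of smooth ZCRs.

\begin{remark}
Here $C=\sum_k(-X)^k\pd_kA$ is the characteristic element of Marvan~\cite{Mar}
and Sakovich~\cite{Sak}. The first two conditions in \eqref{ax} are the usual data
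of a transitive Lie algebroid~\cite{Mac}. Lemma~\ref{const} below is a formal
variant of \cite[Lemma~2]{IM}, and Lemma~\ref{hol} adapts the description of
holonomy by covariant derivatives of curvature \cite[Ch.~II]{KN}.
\end{remark}

\begin{lemma}\label{const}
Let $A,B$ be an $a$-normal formal ZCR with coefficients in $\gl(W)$, where $W$ is
any vector space. A power series $g$ with coefficients in $W$ satisfying
$D_xg+Ag=D_tg+Bg=0$ is constant.
\end{lemma}
\begin{proof}
Let $g=g(x,t,u_0,\dots,u_s)$. Apply $\pd_{s+1}$ to the first equation and put
$u_k=a_k$ for $k>s$. By \eqref{normal} this gives $\pd_sg=0$. By induction
$g=g(x,t)$. The other two conditions in \eqref{normal} give $g_x=0$ and then
$g_t=0$.
\end{proof}

We write $U(\bl)$ for the universal enveloping algebra. By the
Poincar\'e--Birkhoff--Witt theorem, every subalgebra $\mh$ of a Lie algebra $\bl$
over a field satisfies
\begin{equation}\label{pbw}
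\bl\cap U(\bl)\mh=\mh .
\end{equation}

\begin{lemma}\label{hol}
If $L$ is the $\CE$-algebra of an $a$-normal formal ZCR $A,B$, then all
coefficients of $A,B$ lie in $L(a)$.
\end{lemma}
\begin{proof}
Denote the coordinates $x-x_a$, $t-t_a$, $u_k-a_k$ by $q_\nu$, and put
$\rad=\sum q_\nu\,\pd/\pd q_\nu$ and $\nabla_\nu=\nabla_{\pd/\pd q_\nu}$. The
equations $\rad(G)=G\,\alpha(\rad)$, $G(a)=1$ determine, degree by degree, a
series $G$ with coefficients in $U(\bl)$. Set $y^G=GyG^{-1}$ for $y\in L$,
$R^G=GRG^{-1}$, and $\alpha^G=G\alpha G^{-1}-\dd G\,G^{-1}$. Then
$\alpha^G(\rad)=0$, and therefore
\begin{equation}\label{radial}
\rad(y^G)=\sum_\nu q_\nu(\nabla_\nu y)^G,\qquad
\mathrm{Lie}_{\rad}\,\alpha^G=\iota_{\rad}R^G .
\end{equation}
Let $\mh=L(a)$. By induction on the degree, the first formula shows that the
coefficients of all $y^G$, $y\in L$, lie in $\mh$. By the second, so do those of
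$\alpha^G$, hence those of $A^G=\alpha^G(D_x)$ and $B^G=\alpha^G(D_t)$.

The series $g=G^{-1}$ satisfies $D_xg+Ag=gA^G$ and $D_tg+Bg=gB^G$. In the left
module $W=U(\bl)/U(\bl)\mh$ the right-hand sides vanish. By Lemma~\ref{const},
the image of $g$ is the class of $1$. So $A$ and $B$ annihilate this class, and
\eqref{pbw} completes the proof.
\end{proof}

\begin{theorem}\label{conv}
Let $0\ne\Delta\in\CO$ be such that $L[\Delta^{-1}]$ is finitely generated for
every $\CE$-algebra $L$ over $\CO$. If $\Delta(a)\ne0$, then
\begin{itemize}
\item[(a)] $\fd^p(\CE,a)$ is finitely generated for every $p\ge0$;
\item[(b)] every homomorphism from $\fd^p(\CE,a)$ to a finite-dimensional Lie
algebra is regular;
\item[(c)] for $\fik=\mathbb{R}$, every $C^\infty$ ZCR with values in
$\mg\subset\gl_N$ is made analytic near $a$ by a $C^\infty$ gauge transformation.
\end{itemize}
\end{theorem}
\begin{proof}
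(a) Let $L$ be the $\CE$-algebra of the defining formal ZCR with coefficients in
$\fd^p(\CE,a)$. By Lemma~\ref{hol}, $\fd^p(\CE,a)=L(a)$. If $y_1,\dots,y_r\in L$
generate $L[\Delta^{-1}]$, their constant terms generate $L(a)$.

(b) By Ado's theorem we may take the target to be $\gl_N$. Let $A,B$ be the
corresponding formal ZCR, $L$ its $\CE$-algebra, and
$\mathbf{y}=(y_1,\dots,y_r)$ generators as above. Then
$\nabla_\nu\mathbf{y}=\mathbf{P}_\nu(q,\mathbf{y})$, where the components of
$\mathbf{P}_\nu$ are Lie polynomials in $\mathbf{y}$ with coefficients analytic
near $a$, and almost all $\mathbf{P}_\nu$ are zero. The coefficients of $R$ are
such polynomials too.

Define $G$ as in Lemma~\ref{hol}, now with matrix coefficients. By
\eqref{radial},
\begin{equation}\label{ray}
\rad(\mathbf{y}^G)=\sum_\nu q_\nu\mathbf{P}_\nu(q,\mathbf{y}^G),
\end{equation}
and this determines the series $\mathbf{y}^G$ from $\mathbf{y}(a)$. The ordinary
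differential equation
\begin{equation}\label{ode}
\frac{\dd\xi}{\dd s}=\sum_\nu q_\nu\mathbf{P}_\nu(sq,\xi),\qquad
\xi|_{s=0}=\mathbf{y}(a),
\end{equation}
has, for small $q$, a solution $\xi(s;q)$ on $0\le s\le1$, analytic in $q$. Since
$\xi(s;q)=\xi(1;sq)$, the function $\xi(1;q)$ satisfies \eqref{ray}. Hence
$\mathbf{y}^G$ converges, and so does $R^G$. The operator $\mathrm{Lie}_\rad$
multiplies the Taylor coefficients of degree $n$ of a $1$-form by $n+1$. So
$\alpha^G$ converges by \eqref{radial}, and the ZCR $A^G,B^G$ is analytic.

By \cite[Theorem~1]{IM}, an analytic $G_1$ with $G_1(a)=\mathrm{Id}$ transforms it
into an analytic $a$-normal ZCR $A',B'$. The series $H=G_1G$ satisfies
\[
D_xH+A'H-HA=0,\qquad D_tH+B'H-HB=0 .
\]
Lemma~\ref{const} with $W=\gl_N$ gives $H=\mathrm{Id}$. Thus $A=A'$ and $B=B'$.

(c) Solve $\rad(G)=G\alpha(\rad)$ by parallel transport along rays from $a$. Then
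$G$ is smooth and $\mathcal{G}$-valued, and \eqref{radial} holds. The function
$s\mapsto\mathbf{y}^G(sq)$ solves \eqref{ode}, so $\mathbf{y}^G$ and $R^G$ are
analytic. Integrating the second formula of \eqref{radial} along rays shows that
$\alpha^G$ is analytic.
\end{proof}

\section{Generators of $\CE$-algebras}\label{sgen}

Let $L$ be an $\CE$-algebra over $\CA$. It is a left module over the ring $\CA[D]$
of differential operators, where $D\circ f=fD+D_x(f)$ and $D$ acts as $X$. The
operators $X$ and $T$ commute. Define derivations $Y_j$ and elements $s_j$ for
\emph{all} $j\in\mathbb{Z}$ by
\[
Y_j=\nabla_{\pd_j}\ \ (j\ge0),\qquad
Y_{-1-k}=\ad\big((-X)^kC\big)\ \ (k\ge0),\qquad s_j=Y_jC .
\]
By \eqref{comm} and \eqref{ax}, $[Y_j,X]=Y_{j-1}$ for all $j\in\mathbb{Z}$. We say
that $L$ has \emph{level} $\le m$, where $m\ge0$, if $s_j=0$ for $j>m$. Such an
$m$ always exists.

For $f\in\CA$ put $f_*=\sum_j\pd_j(f)D^j$. Let $\ell=F_*$, and let
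$\ell^*=\sum_k(-D)^k\circ F_k=\sum_kb_kD^k$ be its adjoint. For $i,j\ge0$ set
$R_j=R(\pd_j,D_t)$ and $\Omega_{i,j}=R(\pd_i,\pd_j)$; these symbols are zero if an
index is $-1$. Evaluating $\nabla R=0$ on $(\pd_j,D_x,D_t)$ and on
$(\pd_i,\pd_j,D_x)$ gives
\begin{gather*}
XR_j+R_{j-1}=F_jC+\delta_{j,0}TC,\\
X\Omega_{i,j}+\Omega_{i-1,j}+\Omega_{i,j-1}=\delta_{i,0}s_j-\delta_{j,0}s_i .
\end{gather*}
Put $L_C=\CA[D]C$. Descending induction on $j$, together with induction on $i$,
yields
\begin{equation}\label{bianchi}
TC=-\ell^*C,\quad R_j\in L_C,\quad R_j=0\ (j\ge d),\quad
\Omega_{i,j}\in\sum_{k>i+j}\CA[D]s_k .
\end{equation}

Let $L((D^{-1}))$ consist of the series $\sum_{j\le n}y_jD^j$ with $y_j\in L$. It
is a bimodule over the ring $\CA((D^{-1}))$ of pseudodifferential operators, with
$D\circ yD^j=X(y)D^j+yD^{j+1}$. For $y\in L$ define
\[
y_*=\sum_{j\in\mathbb{Z}}Y_j(y)D^j,\qquad S=C_*=\sum_{j\in\mathbb{Z}}s_jD^j .
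\]
The relation $[Y_j,X]=Y_{j-1}$ means $(Xy)_*=D\circ y_*$. Hence, for
$P=\sum p_kD^k\in\CA[D]$,
\begin{equation}\label{leib}
(Py)_*=P\circ y_*+\sum_k(X^ky)\,(p_k)_* .
\end{equation}

\begin{lemma}
With $T$ acting on coefficients, one has
\begin{equation}\label{Seq}
T(S)+S\circ\ell+\ell^*\circ S=-\sum_k(X^kC)\,(b_k)_* .
\end{equation}
The right-hand side has coefficients in $L_C$ and degree $\le2d$ in $D$.
\end{lemma}
\begin{proof}
Put $Z(y)=(Ty)_*-T(y_*)-y_*\circ\ell=\sum_jZ_j(y)D^j$. For $j\ge d$ we have
$R_j=0$, and the coefficient of $D^j$ in $y_*\circ\ell$ is
$\sum_{i\ge0}\pd_j(D_x^iF)Y_iy$. So $Z_j=0$ for $j\ge d$ by \eqref{comm}. The
identity $Z(Xy)=D\circ Z(y)$ gives $Z_{j-1}=[Z_j,X]$. Hence $Z=0$. Now take $y=C$
and use \eqref{bianchi}, \eqref{leib}. The functions $b_k$ do not depend on $u_j$
for $j>2d$.
\end{proof}

Equation \eqref{Seq} is a Lie algebra valued version of the equation for formal
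conservation laws in the symmetry approach~\cite{MSS}. As in that theory, we use
its leading terms. Modulo $\sum_{i>j}\CA[D]s_i$, its left-hand side has the
coefficient
\begin{equation}\label{lead}
\begin{aligned}
&2F_ds_j+Ts_{j+d}&&\text{at }D^{j+d},&&\text{if $d$ is even},\\
&{-d}F_dXs_j+h_js_j+Ts_{j+d-1}&&\text{at }D^{j+d-1},&&\text{if $d$ is odd},
\end{aligned}
\end{equation}
with some $h_j\in\CA$.

Call a submodule of an $\CA[D]$-module $M$ \emph{triangular} if it is the
$\CA$-span of elements $y_1,\dots,y_r$ with $Dy_i\in\CA y_1+\dots+\CA y_i$. The
triangular submodules form a directed family; let $\Tri M$ be their union.
Concatenating lists shows that $\Tri(M/\Tri M)=0$. Appending $Ty_1,\dots,Ty_r$ to
a list shows that $\Tri M$ is $T$-stable for each subquotient $M$ of $L$ on which
$T$ acts.

\begin{theorem}\label{struct}
Let $L$ be an $\CE$-algebra of level $\le m$.
\begin{itemize}
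\item[(a)] $L=L_C+\sum_{j\in\mathbb{Z}}\CA[D]s_j$, and $\Tri(L/L_C)=L/L_C$.
\item[(b)] Every triangular submodule of $L$ is a solvable ideal. The ideal
$\Tri L$ is $\nabla$-stable, and $L/\Tri L$ has level $\le d+1$.
\item[(c)] The Lie algebra $L$ is generated by $X^kC$, $X^ks_0,\dots,X^ks_m$,
$k\ge0$. It is finitely generated if and only if $L/\Tri L$ is.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $L'=L_C+\sum_j\CA[D]s_j$. By \eqref{bianchi} and \eqref{Seq}, $L_C$ and
$L'$ are $T$-stable. In $L'/L_C$ the right-hand side of \eqref{Seq} vanishes.
Since $F_d$ is invertible and $d\ge2$, descending induction with \eqref{lead} puts
every $s_j$ in $\Tri(L'/L_C)$. So $\Tri(L'/L_C)=L'/L_C$.

Thus each element of $L'$ is, modulo $L_C$, an $\CA$-combination of the entries of
a column $\mathbf{y}$ in $L'$ with $(D-H)\mathbf{y}=\mathbf{Q}C$. Here $H$ is a
matrix over $\CA$ and $\mathbf{Q}$ is a column over $\CA[D]$. By \eqref{leib},
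$(D-H)\circ\mathbf{y}_*$ has coefficients in $L'$. The matrix $D-H$ is invertible
over $\CA((D^{-1}))$, so $\mathbf{y}_*$ has coefficients in $L'$. By \eqref{leib}
again, $L'$ is stable under all $Y_j$, $j\in\mathbb{Z}$.

The normalizer $\{y\in L:[y,L']\subset L'\}$ is therefore an $\CA$-module stable
under $X$ and all $Y_j$. It contains $C$, because $\ad C=Y_{-1}$. Hence it
contains $L'$. So $L'$ is a $\nabla$-stable subalgebra. By \eqref{bianchi} it
contains the coefficients of $R$, and thus $L'=L$.

(b) The same argument with $\mathbf{Q}=0$ shows that a triangular submodule is
stable under all $Y_j$, and then that its normalizer contains $L'=L$. The modules
$\CA y_1+\dots+\CA y_i$ are thus ideals. Their successive quotients are cyclic
$\CA$-modules, hence abelian. For $j>d+1$ the right-hand side of \eqref{Seq} does
not contribute to the powers of $D$ in \eqref{lead}, so descending induction gives
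$s_j\in\Tri L$.

(c) The first claim follows from (a) and $s_{-1-k}=[(-X)^kC,C]$. Suppose that a
finite set $\Sigma\subset L$ containing $C,s_0,\dots,s_m$ generates $L$ modulo
$\Tri L$. Let $\mh$ be the subalgebra it generates. Then $X\Sigma\subset\mh+M$ for
some triangular $M$. The subalgebra $\mh+M$ is finitely generated and $X$-stable,
so it equals $L$.
\end{proof}

\begin{lemma}\label{univ}
For each $m$ there is an $\CE$-algebra $\CL^m$ over $\CO$, of level $\le m$, of
which every $\CE$-algebra over $\CO$ of level $\le m$ is a quotient. If
$\CM\otimes_\CO\CL^{d+1}$ is finitely generated, then some $\Delta$ satisfies the
hypothesis of Theorem~\ref{conv}.
\end{lemma}
\begin{proof}
The algebras in question are countably generated, so their isomorphism classes
form a set. In the product of a system of representatives, take the subalgebra of
elements killed by $Y_j$ for all large $j$. It contains $C$. It is stable under
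$X$, $T$ and $Y_i$, $i\ge0$, by \eqref{comm} and because $R_j=\Omega_{i,j}=0$ for
$j\ge\max(m,d)$. By \eqref{bianchi} it contains the coefficients of $R$, of which
only finitely many are nonzero. Let $\CL^m$ be the $\nabla$-stable subalgebra
which they generate. Its projection to each factor is surjective.

Suppose that a finite set $\Sigma\subset\CL^{d+1}$ containing
$C,s_0,\dots,s_{d+1}$ generates $\CM\otimes\CL^{d+1}$. Clearing denominators, we
find $\Delta\ne0$ such that $\Delta\cdot X\Sigma$ lies in the $\CO$-subalgebra
generated by $\Sigma$. By Theorem~\ref{struct}(c), $\Sigma$ generates
$\CL^{d+1}[\Delta^{-1}]$. For any $\CE$-algebra $L$ over $\CO$,
Theorem~\ref{struct}(b) shows that $L[\Delta^{-1}]/\Tri(L[\Delta^{-1}])$ is a
quotient of $\CL^{d+1}[\Delta^{-1}]$. So $L[\Delta^{-1}]$ is finitely generated by
Theorem~\ref{struct}(c).
\end{proof}

\section{$\CE$-algebras which are not finitely generated}\label{sinf}

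In this section linearity and dimension refer to the field $\CM$, and $\Psi$
denotes the skew field $\CM((D^{-1}))$.

\begin{theorem}\label{dich}
Let $L$ be an $\CE$-algebra over $\CM$ with $\Tri L=0$ which is not finitely
generated. Then $L$ is a free $\CM[D]$-module of rank one, and there is a linear
form $\theta\colon L\to\CM$ such that
\begin{equation}\label{bracket}
[y,y']=\theta(y)y'-\theta(y')y,\qquad \theta(\nabla y)=\dd\,\theta(y)
\qquad(y,y'\in L).
\end{equation}
\end{theorem}
\begin{proof}
The derivations $X,T$ extend to $U=U(L)$. Form the rings
$U[D]\subset\hat U=U((D^{-1}))$, in which $Dg=gD+X(g)$ for $g\in U$. The
augmentation ideal $I=UL$ is a left $U[D]$-module, with $D$ acting as $X$. Put
\[
V=\hat U\otimes_{U[D]}I,\qquad \kappa(y)=1\otimes y\ \ (y\in L),\qquad
\psi=\kappa(C).
\]
The map $\kappa$ is $\CM[D]$-linear, and
\begin{equation}\label{cocycle}
\kappa([y,y'])=y\,\kappa(y')-y'\kappa(y).
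\end{equation}
The rest of the proof is divided into lemmas. The first is modeled on Sikorav's
criterion for finite generation in terms of Novikov homology~\cite{Sik}.

\begin{lemma}\label{nonzero}
$V\ne0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{struct}(c), the $U[D]$-module $I$ is generated by
$(e_1,\dots,e_r)=(C,s_0,\dots,s_m)$. Write $I=U[D]^r/J$, with basis vectors
$\epsilon_i\mapsto e_i$. If $V=0$, then $\epsilon_i=\sum_\nu g_{i\nu}J_\nu$ for
finitely many $J_\nu\in J$ and $g_{i\nu}\in\hat U$. Let $n_0$ bound the degrees of
the $J_\nu$ in $D$. Splitting series into nonnegative and negative powers of $D$,
we get
\[
D^n\epsilon_i-\sum_\nu(D^ng_{i\nu})_+J_\nu=\sum_\nu(D^ng_{i\nu})_-J_\nu
\qquad(n\ge0).
\]
The left-hand side lies in $U[D]^r$, and the right-hand side has degree $<n_0$.
Hence $X^ne_i\in U\mh$, where $\mh$ is the subalgebra generated by the $X^ke_l$
with $k<n_0$. By \eqref{pbw} and Theorem~\ref{struct}(c), $L=\mh$, a
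contradiction.
\end{proof}

By Theorem~\ref{struct}(a), each $y\in L$ satisfies a relation
\begin{equation}\label{PQ}
Py=QC,\qquad P,Q\in\CM[D],\quad P\ne0.
\end{equation}
So $\kappa(y)=P^{-1}Q\psi\in\Psi\psi$, and $V=\hat U\psi$. Let $V_n$ consist of
the vectors $g\psi$ with $g\in\hat U$ of degree $\le n$. Then $UV_n=V_n$ and
$D^kV_n=V_{n+k}$. The derivation $T$ acts on $V$ by the Leibniz rule, with
$T\psi=K\psi$, $K=-\ell^*$, and $TV_n\subset V_{n+d}$.

\begin{lemma}\label{rankone}
$V_n=\CM D^n\psi\oplus V_{n-1}$ and $D^n\psi\notin V_{n-1}$ for all $n$.
\end{lemma}
\begin{proof}
If $g\in\hat U$ has negative degree, $1-g$ is invertible. So Lemma~\ref{nonzero}
gives $\psi\notin V_{-1}$. Consequently $P\psi\notin V_{n-1}$ for every $P\in\Psi$
of degree $n$.

Let $y\in L$. By \eqref{cocycle}, for large $n$,
\[
yD^n\psi=\kappa([y,X^nC])+(X^nC)\,\kappa(y)\in\Psi\psi+V_{n-1}.
\]
Since $D^{-n}yD^n-y$ has negative degree, $y\psi\in\Psi\psi+V_{-1}$. As
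$y\psi\in V_0$, this forces $y\psi\in\CM\psi+V_{-1}$. Hence
$V_0=U\psi+V_{-1}=\CM\psi\oplus V_{-1}$. Now apply $D^n$.
\end{proof}

We replace $V$ by $V/\bigcap_nV_n$. By Lemma~\ref{rankone}, the map
$P\mapsto P\psi$ is now a filtered bijection $\Psi\to V$. Put
$\ord(P\psi)=\deg P$, and $\ord y=\ord\kappa(y)$ for $y\in L$. By
\eqref{cocycle}, each $L_{\le n}=\{y:\ord y\le n\}$ is a subalgebra.

The map $\kappa$ is injective on $L_C$, which is therefore free. It is injective
on $L$ as well. Indeed, if $\kappa(y)=0$, then $Q=0$ in \eqref{PQ}. So $\CM[D]y$
is finite-dimensional and meets $L_C$ in zero. It embeds in a triangular submodule
of $L/L_C$, hence is triangular, and $y=0$.

Define $\theta(y)\in\CM$ by $y\psi\equiv\theta(y)\psi$ modulo $V_{-1}$, and put
$g_y=y-\theta(y)\in U$.

\begin{lemma}\label{thetax}
$\theta(Xy)=D_x\theta(y)$; equivalently, $X(g_y)=g_{Xy}$.
\end{lemma}
\begin{proof}
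Write $g_y\psi=P\psi$ with $P\in\Psi$, $\deg P\le-1$, and apply $T-K$:
\[
T(g_y)\psi-[K,g_y]\psi=\big(D_t(P)-[K,P]\big)\psi .
\]
The right-hand side lies in $V_{d-2}$. So does $T(g_y)\psi\in V_0$, because
$d\ge2$. Modulo lower degrees, $[K,g_y]=\pm d\,F_d\,X(g_y)D^{d-1}$. Hence
$X(g_y)\psi\in V_{-1}$, which is the claim.
\end{proof}

\begin{lemma}\label{scalar}
Let $H\subset L$ be an $\CM[D]$-submodule such that $\ad y$ is locally finite on
$L$ for each $y\in H$. Then each $y\in H$ acts on $V$ as multiplication by
$\theta(y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{thetax},
\begin{equation}\label{gD}
g_yD^k=\sum_{i\ge0}(-1)^i\binom ki D^{k-i}g_{X^iy}\qquad(k\in\mathbb{Z}).
\end{equation}
So it suffices to prove $g_y\psi=0$ for all $y\in H$. If this fails, choose
$y\in H$ for which $\ord(g_y\psi)=-n<0$ is maximal. By \eqref{gD}, $g_y$ lowers
the order of every nonzero vector by exactly $n$. Thus $y=\theta(y)+g_y$ shifts
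all orders by one and the same number, $0$ or $-n$. Since $V$ is complete and the
quotients $V_k/V_{k-1}$ are one-dimensional, $y$ acts bijectively.

Choose $v_0\in V$ with $yv_0=\kappa(y)$, and set $\kappa'(y')=\kappa(y')-y'v_0$.
Then $\kappa'$ satisfies \eqref{cocycle} and $\kappa'(y)=0$. Hence
\[
\kappa'\big((\ad y)^ry'\big)=y^r\kappa'(y')\qquad(r\ge0).
\]
For $y'=X^kC$ with $k>\ord v_0$, the vector $v=\kappa'(y')$ is nonzero. By local
finiteness, the vectors $y^rv$ span a finite-dimensional space. But this space
contains the vectors $g_y^rv$, whose orders are distinct. This is a contradiction.
\end{proof}

\begin{lemma}\label{locfin}
For $y\in L_C$, the operator $\ad y$ is locally finite on $L$.
\end{lemma}
\begin{proof}
Given $y'\in L$, choose $n\ge0$ with $y,y'\in L_{\le n}$. Then $y$ is a linear
combination of $C,\dots,X^nC$, so $\ad y$ is a linear combination of
$Y_{-1},\dots,Y_{-n-1}$. Let $M$ be the $\CM[D]$-module generated by $C$, $y'$ and
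the $s_j$ with $j\ge-2n-1$. By Theorem~\ref{struct}(a), $\dim M/L_C<\infty$. Since
$\dim(L_C\cap L_{\le n})=n+1$, the space $W=M\cap L_{\le n}$ is
finite-dimensional. It contains $y'$. We show that $[y,W]\subset W$.

Let $y''\in W$ and $Py''=QC$ as in \eqref{PQ}, so that $\deg P^{-1}Q\le n$. Modulo
$M((D^{-1}))$, formula \eqref{leib} gives $y''_*\equiv P^{-1}Q\circ S$, and $S$
has degree $\le-2n-2$. Hence $Y_jy''\in M$ for $j\ge-n-1$. Thus $[y,y'']\in M$.
Also $[y,y'']\in L_{\le n}$, as required.
\end{proof}

We can now finish the proof of Theorem~\ref{dich}. By Lemmas~\ref{scalar}
and~\ref{locfin}, formula \eqref{cocycle} and injectivity of $\kappa$, the first
formula of \eqref{bracket} holds on $L_C$. In particular $s_j\in L_C$ for $j<0$.
By Theorem~\ref{struct}(a), $\dim L/L_C<\infty$. So all the subalgebras
$L_{\le n}$ are finite-dimensional, and Lemma~\ref{scalar} applies to $H=L$. This
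proves the first formula of \eqref{bracket} on $L$. Applying $\nabla$ to it, with
$y,y'$ linearly independent, gives the second.

Finally, $L$ is a finitely generated torsion-free module of rank one over
$\CM[D]$, a left and right principal ideal domain. So it is free.
\end{proof}

\section{Relations between $\CE$-algebras and equations of Cole--Hopf type}
\label{sch}

\begin{theorem}\label{linearize}
Suppose that an algebra $L$ as in Theorem~\ref{dich} exists. Then \eqref{eq} is of
Cole--Hopf type. The set $\CW$ can be chosen inside any given nonempty open subset
of $\CE$, and $F_d\,(D_xz)^d$ is a function of $z,t$.
\end{theorem}
\begin{proof}
The space $\mN=\ker\theta$ is nonzero and $\nabla$-stable. So $\mN=\CM[D]\chi$ is
free of rank one. On $\mN$ each $\ad y$ is multiplication by $\theta(y)$, and
$\nabla^2=\theta(R)$. Write
\[
Y_j\chi=P_j\chi,\qquad T\chi=K'\chi,\qquad P_j,K'\in\CM[D].
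\]
Here $P_j=0$ for large $j$, and $P_j\in\CM$ for $j<0$. If $\kappa(\chi)=\Pi\psi$,
then $K'\Pi=D_t(\Pi)+\Pi K$. So $K'$ has leading term $(-1)^{d+1}F_dD^d$.

\emph{Step 1: $\deg P_j\le1$ for all $j$.} For $i\ge0$ and $P\in\CM[D]$, the
relations $[Y_j,X]=Y_{j-1}$ give
\[
Y_i(P\chi)=\Big(\pd_i(P)+\sum_{n\ge0}\frac1{n!}P^{(n)}P_{i-n}\Big)\chi,
\]
where $P^{(n)}$ is the $n$th derivative of the polynomial $P$ with respect to $D$.
Suppose $r=\max_j\deg P_j\ge2$, and take the largest $j$ with $\deg P_j=r$. In the
expansion of $[Y_{j+1},Y_j]\chi$, the term $P_j^{(1)}P_j$ has degree $2r-1$. The
commutator $[P_j,P_{j+1}]$ and all other terms have degree $\le2r-2$. This
contradicts $[Y_{j+1},Y_j]\chi\in\CM\chi$.

\emph{Step 2: the variable $z$.} By Step 1,
$\nabla\chi\equiv\eta\,X\chi+\eta_0\chi$ modulo $\dd t$, where $\eta,\eta_0$ are
$1$-forms and $\eta(D_x)=1$. Applying $\nabla$ again, we obtain
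\begin{equation}\label{frob}
\dd\eta\equiv0,\qquad\dd\eta_0\equiv\theta(R)\qquad\text{modulo }\eta,\ \dd t .
\end{equation}
From now on we work on a small connected open set $\CW$ and extend scalars to
quotients of analytic functions on it. We shrink $\CW$ finitely many times to
avoid zeros and poles and to apply local existence theorems. Only finitely many
coordinates are involved at each stage.

By \eqref{frob} and the Frobenius theorem, $\eta,\dd t$ have the same span as
$\dd z,\dd t$ for some $z$, and $D_xz\ne0$. The form $\theta(R)$ is closed, so
$\theta(R)=\dd\beta$; take $\beta=0$ if $\theta=0$. Put $\rho=\beta(D_x)$ and
$\sigma=\beta(D_t)$. By \eqref{ax}, $D_t\rho=D_x\sigma$ and
\[
\pd_j\rho-D_x\beta(\pd_j)-\beta(\pd_{j-1})=\delta_{j,0}\,\theta(C),
\qquad\text{whence}\qquad\Eu(\rho)=\theta(C).
\]

The connection $\nabla'=\nabla-\beta$ on $\mN$ is flat. By \eqref{frob},
$\eta_0-\beta\equiv\dd h$ modulo $\dd z,\dd t$ for some function $h$. Replacing
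$\chi$ by $e^{-h}\chi$, we get $\nabla'\chi\equiv0$ modulo $\dd z,\dd t$. If
$\nabla'y=y'\dd z+y''\dd t$, then flatness gives
$\nabla'y'\equiv\nabla'y''\equiv0$ modulo $\dd z,\dd t$. Hence the basis
$\chi_k=(\nabla'_{D_z})^k\chi$, $k\ge0$, of $\mN$ has a connection matrix
consisting of $1$-forms in $z,t$ alone. In particular,
\[
\nabla'_{D_\tau}\chi=\sum_{i=0}^dk_i(z,t)\chi_i,\qquad
k_d=(-1)^{d+1}F_d\,(D_xz)^d .
\]
Put $\CD=D_z+\beta(D_z)$. Modulo $\nabla_{D_z}\mN$ we have
$f\chi_k\equiv\big((-\CD)^kf\big)\chi$, and $f\chi\equiv0$ only for $f=0$.
Consequently
\begin{equation}\label{parts}
\nabla_{D_\tau}(f\chi)\equiv\Lambda(f)\chi,\qquad
\Lambda(f)=D_\tau f+\beta(D_\tau)f+\sum_i(-\CD)^i(k_if).
\end{equation}
The equation $\Lambda(f)=0$ has the form \eqref{lin}.

\emph{Step 3: the case $\theta\ne0$.} Here $\Eu(\rho)=\theta(C)\ne0$, since
otherwise $L=\mN$ by Theorem~\ref{struct}(a). Choose $y$ with $\theta(y)=1$. Then
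$\nabla y$ takes values in $\mN$. Adding an element of $\mN$ to $y$, we arrange
$\nabla_{D_z}y=f\chi$. As $L$ is free, $f\ne0$. Since
$\nabla_{D_\tau}(f\chi)=\nabla_{D_z}\nabla_{D_\tau}y$, formula \eqref{parts} gives
$\Lambda(f)=0$.

\emph{Step 4: the case $\theta=0$.} Now $L=\mN$ and $\nabla=\nabla'$. Complete
$z,t$ to local coordinates, and consider the homotopy operator which contracts the
remaining coordinates. It anticommutes with exterior multiplication by $1$-forms
in $z,t$. Applying it to the components of the $\nabla$-closed form $R$ in the
basis $\chi_k$, we get
\[
R=\nabla\lambda+\sum_kr_k(z,t)\chi_k\,\dd z\wedge\dd t
\]
for an $L$-valued $1$-form $\lambda$. Adding a $\nabla$-exact form, we arrange
$\lambda(D_z)=f\chi$. Then $R(D_z,D_\tau)=0$ and \eqref{parts} show that
$\Lambda(f)$ is a function of $z,t$.

Suppose that $f=f(z,t)$. Then $\lambda'=\lambda-f\chi\,\dd z$ satisfies
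$\lambda'(D_x)=0$ and $R\equiv\nabla\lambda'$ modulo $\dd t$. Evaluation on
$(\pd_j,D_x)$ gives
\[
X\lambda'(\pd_j)+\lambda'(\pd_{j-1})=-\delta_{j,0}C .
\]
By descending induction all $\lambda'(\pd_j)$ vanish, so $C=0$, which is false.
Hence $\dd f\wedge\dd z\wedge\dd t\not\equiv0$. Since $k_d\ne0$, the
Cauchy--Kovalevskaya theorem in the variable $z$ provides $f_0(z,t)$ with
$\Lambda(f_0)=\Lambda(f)$. The function $f-f_0$ has the required properties.
\end{proof}

Let $\mathfrak{b}$ be the Lie algebra with basis $\mathbf{h},\mathbf{e}$ and
bracket $[\mathbf{h},\mathbf{e}]=\mathbf{e}$.

\begin{theorem}\label{converse}
Let \eqref{eq} be of Cole--Hopf type and $a\in\CW$. For all sufficiently large
$p$, the algebra $\fd^p(\CE,a)$ is not finitely generated and has a non-regular
homomorphism to $\mathfrak{b}$.
\end{theorem}
\begin{proof}
Replacing $w,f$ by $w-h$, $e^hf$ for a suitable function $h$, we may assume that
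the abelian ZCR $\rho,\sigma$ is $a$-normal. Let $p$ bound the orders of $\rho$,
$z$ and $fD_xz$, and put $\zeta=z-z(a)$.

For $\varphi\in\fik[[\zeta]]$, let $\phi(z,t)$ be the formal solution of the
equation adjoint to \eqref{lin} with $\phi|_{t=t_a}=\varphi$. By the Lagrange
identity, $D_\tau(\phi v)$ is the $D_z$-derivative of a bilinear differential
expression in $\phi$ and $v$. In the variables $x,t$ this reads
\[
(D_t+\sigma)\mathsf{a}=(D_x+\rho)\mathsf{b},\qquad\mathsf{a}=\phi fD_xz,
\]
with $\mathsf{b}$ linear in $\phi$. So $\rho\mathbf{h}+\mathsf{a}\mathbf{e}$,
$\sigma\mathbf{h}+\mathsf{b}\mathbf{e}$ is a formal ZCR of order $\le p$.

We make it $a$-normal by subtracting pairs $\big((D_x+\rho)g,(D_t+\sigma)g\big)$
from $(\mathsf{a},\mathsf{b})$. Successively, $g$ is the integral, starting at
$a$,
\begin{itemize}
\item of $\pd_s\mathsf{a}|_{u_k=a_k,\,k\ge s}$ in $u_{s-1}$, for $s=p,\dots,1$;
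\item of $\mathsf{a}|_{u_k=a_k,\,k\ge0}$ in $x$;
\item of $\mathsf{b}|_{x=x_a,\,u_k=a_k,\,k\ge0}$ in $t$.
\end{itemize}
Since $\rho,\sigma$ is $a$-normal, each step achieves one condition in
\eqref{normal} and preserves the preceding ones. Denote the resulting pair by
$\Phi(\varphi)$ and the corresponding homomorphism by
$\mu_\varphi\colon\fd^p(\CE,a)\to\mathfrak{b}$. Each coefficient of
$\Phi(\varphi)$ is a linear function of finitely many coefficients of $\varphi$.

We claim that $\Phi$ does not vanish on $\zeta^n\fik[[\zeta]]$ for any $n$. Suppose
that it does. Restrict all series to $t=t_a$ and put
$\CD=(D_xz)^{-1}(D_x+\rho)$. Let $W$ be the space of series $g$ such that
$\zeta^kg\in\operatorname{im}\CD$ for all $k\ge0$. By assumption,
$\zeta^nf\in W$. If $g=\CD g_1\in W$, the identity
$(k+1)\zeta^kg_1=\CD(\zeta^{k+1}g_1)-\zeta^{k+1}g$ shows that $g_1\in W$. Hence
for every $k$ there is $g_k$ with $\zeta^nf=\CD^kg_k$.

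Consider the pseudodifferential operator
\[
\Theta(g)=g_*+g\,D^{-1}\circ\rho_*-\CD(g)\,z_* .
\]
One has $\Theta(\zeta g)=\zeta\Theta(g)$ and $\Theta(\CD g)=\CD\circ\Theta(g)$. The
second identity follows by applying $*$ to $D_x(z)\CD(g)=D_xg+\rho g$. The part of
$\Theta(g)$ of negative degree is $gD^{-1}\circ\Eu(\rho)$, so a nonzero
$\Theta(g)$ has degree $\ge-1$. Therefore
$\zeta^n\Theta(f)=\CD^k\circ\Theta(g_k)$ is zero or has degree $\ge k-1$. As $k$ is
arbitrary, $\Theta(f)=0$. This contradicts \eqref{nondeg} at $a$ and proves the
claim.

So there are $\varphi_n\in\zeta^n\fik[[\zeta]]$ with $\Phi(\varphi_n)\ne0$. Passing
to a subsequence, we may assume that the lowest degrees $m_n$ occurring in
$\Phi(\varphi_n)$ strictly increase. Choose $c_n\in\fik$ successively so that some
coefficient of degree $m_n$ in $\Phi(\sum_ic_i\varphi_i)$ has absolute value at
least $m_n!$. The corresponding homomorphism is not regular.

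Finally, $\fik\mathbf{e}$ is an abelian ideal, so
$\mu_\varphi(y)-\mu_0(y)\in\fik\mathbf{e}$ is linear in $\varphi$ for each $y$. If
$\fd^p(\CE,a)$ had $r$ generators, some nontrivial combination $\varphi$ of
$\varphi_1,\dots,\varphi_{r+1}$ would satisfy $\mu_\varphi=\mu_0$, that is,
$\Phi(\varphi)=0$. But the $\Phi(\varphi_n)$ are linearly independent.
\end{proof}

\section{The algebras $\fd^p(\CE,a)$ for an arbitrary equation}

\begin{theorem}\label{main}
Let $\CE$ be the infinite prolongation of equation~\eqref{eq}.

\textup{(1)} If \eqref{eq} is not of Cole--Hopf type, there is a nonzero
$\Delta\in\CO$ such that the following holds for every $a\in\CE$ with
$\Delta(a)\ne0$ and every $p\ge0$.
\begin{itemize}
\item The algebra $\fd^p(\CE,a)$ is finitely generated.
\item All its homomorphisms to finite-dimensional Lie algebras are regular.
\item Gauge classes of germs at $a$ of $\mg$-valued ZCRs of order $\le p$
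correspond bijectively to $\mathcal{G}$-orbits in
$\operatorname{Hom}(\fd^p(\CE,a),\mg)$. This is an algebraic subset of $\mg^r$,
with $r$ independent of $\mg$.
\item For $\fik=\mathbb{R}$, every $\mg$-valued $C^\infty$ ZCR is gauge equivalent
near $a$ to an analytic one.
\end{itemize}

\textup{(2)} If \eqref{eq} is of Cole--Hopf type, the following holds.
\begin{itemize}
\item For each $a$ in a dense open subset of $\CE$ and all sufficiently large $p$,
the algebra $\fd^p(\CE,a)$ is not finitely generated and has a non-regular
homomorphism to a two-dimensional Lie algebra.
\item For all $a$ and $p$, every finite-dimensional quotient of $\fd^p(\CE,a)$ is
solvable.
\item One has $\Eu(F_d^{-1/d})=0$, for any local branch of the root.
\end{itemize}
\end{theorem}
\begin{proof}
If $\CM\otimes\CL^{d+1}$ is not finitely generated, then by
Theorem~\ref{struct} its quotient by $\Tri(\CM\otimes\CL^{d+1})$ satisfies the
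hypotheses of Theorem~\ref{dich}. So \eqref{eq} is of Cole--Hopf type by
Theorem~\ref{linearize}. Therefore in case (1) this algebra is finitely generated,
and Lemma~\ref{univ} and Theorem~\ref{conv} apply. The statement on gauge classes
then follows from \cite[Theorem~3]{IM}: a homomorphism is given by the images of
$r$ generators, subject to polynomial equations.

In case (2) the algebra $\CM\otimes\CL^{d+1}$ is not finitely generated.
Otherwise Theorem~\ref{conv}(a) would hold on a dense set, contrary to
Theorem~\ref{converse}. So Theorem~\ref{linearize} applies, and together with
Theorem~\ref{converse} it gives the first statement. It also shows that on $\CW$
the function $F_d^{-1/d}$ has the form $h(z,t)D_xz$, a total $x$-derivative. By
analyticity this gives the third statement.

For the second, take a homomorphism of $\fd^p(\CE,a)$ onto a finite-dimensional
Lie algebra $\mg$, and let $L$ be the $\CE$-algebra of its formal ZCR. By
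Lemma~\ref{hol}, $\mg=L(a)$. The algebra $L$ is a quotient of some $\CL^m$ with
$m\ge d+1$. So it lies in the image of a homomorphism
$\CM\otimes\CL^m\to\hat\CM\otimes_\fik\mg$, where $\hat\CM\supset\CM$ is the field
of fractions of formal series at $a$. Since $\CM\otimes\CL^m$ maps onto
$\CM\otimes\CL^{d+1}$, it is not finitely generated. By Theorems~\ref{struct}
and~\ref{dich}, its second derived algebra lies in a directed union of solvable
ideals. Their images in $\hat\CM\otimes\mg$ have derived length at most
$\dim\mg$. Hence $L$ is solvable, and so is $\mg=L(a)$.
\end{proof}

\begin{remark}
Part (2) gives two tests, each sufficient for the conclusions of part (1). One is
the existence of a ZCR which is not gauge equivalent to a ZCR with values in a
solvable subalgebra. The other is $\Eu(F_d^{-1/d})\ne0$. For instance,
$u_t=u_0^2u_2$ falls under (1), although it is linearized by a nonlocal change of
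$x$.

For \emph{every} equation \eqref{eq} it follows that, outside the zero set of one
nonzero analytic function, all finite-dimensional representations of
$\fd^p(\CE,a)$ with non-solvable image are regular. The proof gives no explicit
formula for $\Delta$ and no bound for the number of generators.
\end{remark}

\begin{example}
Let $d\ge3$, and consider
\[
u_t=\sum_{i=2}^dc_i(x,t)u_i+g(x,t,u_0)u_1+h(x,t,u_0).
\]
This class contains the generalized KdV, Kawahara and Kuramoto--Sivashinsky
equations. We show that part (1) applies unless $g_u=h_{uu}=0$.

Suppose that the equation is of Cole--Hopf type. As shown above, there is then an
algebra $L$ as in Theorem~\ref{dich}. With $\gamma=\theta(C)$, we have
\[
s_{-1-k}=(-1)^k\big(D_x^k(\gamma)C-\gamma X^kC\big)\qquad(k\ge0).
\]
So if $S\ne0$, its degree $j$ is at least $-2$. The right-hand side of \eqref{Seq}
is $g_uXC+(g_{xu}-h_{uu})C$ and contains no positive power of $D$. Since $L$ is
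free, \eqref{lead} leaves only $d=3$, $j=-2$, $\gamma\ne0$. In that case the
coefficient of $D^0$ on the left contains $X^2C$, which is impossible. Hence
$S=0$, and \eqref{Seq} gives $g_u=h_{uu}=0$.
\end{example}

\begin{example}\label{kov}
The restriction $\Delta(a)\ne0$ is necessary. Near the point $a$ with all
coordinates zero, consider
\[
u_t=u_2+2tD_x^2(u_0^2)+(x-1)D_x(u_0^2).
\]
Here $F_2=1+4tu_0$ and $\Eu(F_2^{-1/2})\not\equiv0$, so the equation is not of
Cole--Hopf type. Kovalevskaya's divergent series
\[
\phi=\sum_{n\ge0}\frac{(2n)!}{n!}\,\frac{(-t)^n}{(1-x)^{2n+1}}
\]
satisfies $\phi_t+\phi_{xx}=0$ and $2t\phi_x+(1-x)\phi=1$. Therefore
\[
A=\phi u_0,\qquad B=\phi u_1-\phi_xu_0+4t\phi u_0u_1-u_0^2
\]
satisfy $D_tA=D_xB$ and \eqref{normal}. They define a non-regular homomorphism
$\fd^0(\CE,a)\to\fik$.
\end{example}

\end{document}
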